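# Stochastic Context-Free Grammars and Regular Languages: A Short Analysis of Newton's Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a stochastic context-free grammar of critical depth $c$, and let $D$ be a DFA. Etessami, Stewart and Yannakakis proved that the probability that $G$ generates a string in $L(D)$ can be approximated within $\epsilon$ in time polynomial in $|G|$, $|D|$, $\log(1/\epsilon)$ and $2^c$, in the Turing model. We give a short, self-contained proof of this theorem, for the same algorithm and with smaller constants.

The proof rests on one inequality, which bounds the distance to the least fixed point of the grammar's equations in terms of the residual. It gives the condition number of a non-critical grammar, the effect of perturbing a critical grammar, and the condition number after the perturbation. The automaton enters only through a computation of row sums.

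## 1 Introduction

A *stochastic context-free grammar* (SCFG) derives a string by expanding nonterminals according to randomly chosen rules. Termination, string, prefix and infix probabilities are all instances of one problem:

*Given an SCFG $G$ and a deterministic finite automaton (DFA) $D$, approximate the probability that $G$ generates a string accepted by $D$.*

This probability is a sum of coordinates of the least fixed point (LFP) of a polynomial system built from $G$ and $D$. The question is how fast Newton's method approaches that LFP when its iterates are rounded.

**Previous Work.** Etessami and Yannakakis [8] introduced Newton's method for monotone polynomial systems. Its rate of convergence was studied by Esparza, Kiefer and Luttenberger [4], and with rounding by Stewart, Etessami and Yannakakis [12]. Nederhof and Satta [11] applied it to the product of a grammar and an automaton. Termination probabilities of SCFGs were shown to be approximable in polynomial time in [5].

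The theorem we reprove is due to Etessami, Stewart and Yannakakis [7, Theorems 2 and 3]. Their algorithm slightly lowers a few rule probabilities, making the grammar non-critical, and then runs rounded Newton on the product system. Their analysis, the only one we know of, has four parts:

1. an algebra of balanced vectors and matrices, which transfers bounds from the grammar to the product;
2. a condition number bound for non-critical grammars, which quotes the main estimates of [5, 6];
3. a perturbation theorem for critical grammars;
4. a second condition number bound for the perturbed grammar, which reworks a proof from [6].

**Our Results.** We prove both theorems of [7], including their explicit iteration counts and rounding parameters. We assume only standard facts about least fixed points and non-negative matrices, and polynomial-time linear algebra and linear programming. No estimate from [4–7] is used without proof.

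Parts 2–4 are replaced by a single inequality. If $x=P(x)$ is the system of the grammar and $q$ is its LFP, then
$$\|q-x\|\le 2^{O(|G|)}\,\|P(x)-x\|^{1/2^c}\qquad\text{whenever } 0\le x\le q \text{ and } x\le P(x).$$
Letting $x$ tend to $q$ gives part 2. Taking $x$ to be the LFP of the perturbed grammar gives part 3. The constant does not depend on the bit length of the perturbed probabilities, only on how much probability is lost, so part 4 becomes an instance of part 2. In the proof of the inequality, one identity handles subcritical, critical and supercritical components together. Part 1 is replaced by a few lines about row sums.

Several ingredients are not ours. The halving argument for Newton's method is from [4], and its rounded form is from [5, 7]. Constant row sums are the balanced vectors of [7]. Substituting matrices into grammar equations is a standard device; see, e.g., [1]. The use of the vector $\mathbf 1-q$, and of a lower bound on its positive entries, comes from [5]. Following paths to a coordinate with slack comes from [6], and the induction that loses one square root per component comes from [7, 12]. Perron vectors are the classical tool for criticality [9] and are used for related tail bounds in [2]. Our contribution is the residual bound, its short proof, and the derivation of the theorem from it.

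Section 2 fixes notation. Section 3 states the two estimates, and Section 4 states the main theorems. Complete proofs follow in the Appendix.

## 2 Definitions and Background

Inequalities between vectors or matrices are entrywise. We write $\|\cdot\|$ for the maximum norm of a vector and the maximum absolute row sum of a matrix. The spectral radius is $\rho(\cdot)$, and logarithms are base 2. For an index set $S$, $z_S$ is a subvector and $W_S$ is a principal submatrix.

We use the following facts about a square matrix $W\ge0$ (see [10]). The radius $\rho(W)$ is monotone in the entries. It is less than 1 exactly when $\sum_k W^k$ converges, and the sum is then $(I-W)^{-1}$. If $W$ is irreducible or $1\times1$, it has positive left and right eigenvectors for the eigenvalue $\rho(W)$, called *Perron vectors*.

**Grammars.** An SCFG $G$ has nonterminals $V=\{1,\dots,n\}$, and $|G|$ is its encoding size, with probabilities given as binary fractions. As in [7], $G$ is in *simple normal form* (SNF): each nonterminal $i$ has one of three types, and a corresponding polynomial $P(x)_i$.

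- Type **L**: rules $i\to j$ with probabilities $p_{ij}$ of sum at most 1. Here $P(x)_i=\sum_jp_{ij}x_j$.
- Type **Q**: one rule $i\to jk$, of probability 1. Here $P(x)_i=x_jx_k$, and $j,k$ are the *children* of $i$.
- Type **T**: one rule $i\to a$, of probability 1, where $a$ is a terminal or the empty string. Here $P(x)_i=1$.

Let $p_i(w)$ be the probability that $i$ generates the string $w$, and let $q_i=\sum_wp_i(w)$. The iterates of $P$ from $0$ count parse trees of increasing height, so they converge to $q$. Hence $q$ is the LFP of $P$, and $q\le x$ for every $x\ge0$ with $P(x)\le x$. As in [7], we assume $q>0$; nonterminals that derive no string can be deleted in polynomial time.

Let $B(x)$ be the Jacobian of $P$, so $\|B(x)\|\le2$ on $[0,1]^n$. Let $Q(z)_i=z_jz_k$ if $i\to jk$ is of type Q, and $Q(z)_i=0$ otherwise. For all $x$ and $z$,
$$P(x-z)=P(x)-B(x)z+Q(z).\tag{1}$$

**Critical depth.** The *dependency graph* has an edge from $i$ to $j$ if $x_j$ occurs in $P(x)_i$. For a strongly connected component (SCC) $S$, let $S^\downarrow$ be the set of nonterminals outside $S$ that are reachable from $S$. Call $S$ *branching* if it contains a type Q nonterminal together with both its children.

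**Proposition 1** (cf. [8])**.** *Every SCC $S$ has $\rho(B(q)_S)\le1$, and the inequality is strict if $S$ is not branching.*

An SCC $S$ is *critical* if $\rho(B(q)_S)=1$. It is *bottom-critical* if, in addition, $S^\downarrow$ contains no critical SCC. The *critical depth* $c$ is the largest number of critical SCCs met by one path. The grammar is *non-critical* if $c=0$. Since $B(q)$ is block triangular, this is equivalent to $\rho(B(q))<1$.

Assuming SNF loses no generality. The usual linear-size conversion introduces fresh nonterminals for parts of right-hand sides, and these form no cycle among themselves. An SCC is critical exactly when its Jacobian block fixes a positive vector. By the chain rule, such vectors extend to the fresh nonterminals and restrict to the old ones. So the conversion preserves $c$.

**The product system.** Let $D$ have states $1,\dots,d$. For a string $w$, let $T_w$ be the $d\times d$ matrix with entry 1 at $(s,t)$ if $w$ takes $s$ to $t$, and 0 otherwise. The *product system* $y=F(y)$ of $G\otimes D$ has a $d\times d$ matrix $y_i$ of unknowns for each $i\in V$. According to the type of $i$,
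$$F(y)_i=\sum_jp_{ij}y_j,\qquad F(y)_i=y_jy_k,\qquad\text{or}\qquad F(y)_i=T_a .$$
Read entry by entry, this is the system of [7, 11]. We regard $y$ as a vector with $d^2n$ coordinates, and write $J(y)$ for the Jacobian of $F$. Counting parse trees again, the LFP is
$$y^*_i=\sum_wp_i(w)\,T_w .\tag{2}$$
Every row of $T_w$ sums to 1, so every row of $y_i^*$ sums to $q_i$. The probability that $i$ generates a string in $L(D)$ is the sum of the entries $(s_0,t)$ of $y_i^*$, where $s_0$ is the start state and $t$ ranges over the accepting states.

**Rounded-down Newton's method (R-NM).** The Newton operator is
$$\mathcal N(y)=y+(I-J(y))^{-1}(F(y)-y).$$
R-NM with parameter $b$ starts at $y^{[0]}=0$. It obtains $y^{[k+1]}$ by rounding each coordinate of $\max(\mathcal N(y^{[k]}),0)$ down to a multiple of $2^{-b}$. In [7] the variables whose LFP value is 0 are deleted first. Our results hold with or without this step.

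## 3 Row Sums, Residuals, and Newton's Method

The first estimate says that Newton's method on the product is governed by the condition number of the grammar alone.

**Theorem 1.** *If $G$ is non-critical, then R-NM with parameter $h+2$ is well defined on $G\otimes D$. Its iterates satisfy $0\le y^{[k]}\le y^*$, and*
$$\|y^*-y^{[h+1]}\|\le2^{-h}\,d\,\|(I-B(q))^{-1}\| .$$

The second estimate does not involve the automaton. Let $\ell=\mathbf 1-P(\mathbf 1)$, and call $i$ *leaky* if $\ell_i>0$. For non-leaky $i$, let $m_i$ be the least common denominator of its rule probabilities. For leaky $i$, put $m_i=1$; its probabilities need not even be rational. For $S\subseteq V$, put
$$m_S=\prod_{i\in S}m_i,\qquad\kappa_S=2^{|S|}m_S .$$
For $0<\theta\le1$, call $G$ *$(K,\theta)$-bounded* if $\kappa_V\le K$ and every leaky $i$ has $\ell_i\ge\theta/K$.

An input grammar is $(2^{|G|},1)$-bounded. Indeed, every nonterminal has a rule, and every rule takes at least one bit beyond its denominator. So the product of all denominators is at most $2^{|G|-n}$, and each positive $\ell_i$ is at least the reciprocal of that product.

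**Theorem 2.** *Let $G$ be $(K,\theta)$-bounded, with critical depth $c$, and put $C=3K^9\theta^{-2}$.*

*(i) If $0\le x\le q$ and $0\le P(x)-x\le\eta\mathbf 1$, where $\eta\le1$, then $\|q-x\|\le C\eta^{1/2^c}$.*

*(ii) If $c=0$, then $\|(I-B(q))^{-1}\|\le C$.*

*(iii) If $S$ is a critical SCC, then every $i\in S\cup S^\downarrow$ is non-leaky and has $q_i=1$.*

## 4 Rounded Newton on the Product System

Let $G$ be in SNF with $q>0$, and let $D$ be any DFA with $d$ states. Since all coordinates lie in $[0,1]$, we may assume $0<\epsilon\le1$.

**Theorem 3.** *Let $G$ be non-critical, and let $h\ge9|G|+2+\log d+\log(1/\epsilon)$ be an integer. Then R-NM with parameter $h+2$ on $G\otimes D$ satisfies $\|y^*-y^{[h+1]}\|\le\epsilon$.*

Theorem 2 of [7] is the case $h=14|G|+3+\lceil\log(1/\epsilon)+\log d\rceil$. The general result is as follows.

**Theorem 4.** *Let $G$ have critical depth $c$. Let $\Lambda\ge9|G|+3+\log(1/\epsilon)$ and $\delta=2^{-2^c\Lambda}$. Choose any set of type L rules that contains, for each bottom-critical SCC, a rule whose left side lies in that SCC. Obtain $G'$ by multiplying the probabilities of these rules by $1-\delta$.*

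*Then $G'$ is non-critical. For every integer $h\ge\log d+(2\cdot2^c+1)\Lambda$, R-NM with parameter $h+2$ on $G'\otimes D$ satisfies $\|y^*-y^{[h+1]}\|\le\epsilon$, where $y^*$ is the LFP for $G\otimes D$.*

*Consequently, the probability that $G$ generates a string in $L(D)$ can be approximated within $\epsilon$ in time polynomial in $|G|$, $|D|$, $\log(1/\epsilon)$ and $2^c$, in the Turing model.*

Theorem 3 of [7] is the case of one rule per bottom-critical SCC, with $\Lambda=14|G|+3+\log(1/\epsilon)$ and $h=\lceil\log d+(3\cdot2^c+1)\Lambda\rceil$. One may also simply choose all type L rules.

## Appendix

## A Proof of Theorem 1

Write $J=J(y^*)$. Suppose that $z=(z_1,\dots,z_n)$ is a tuple of matrices and that every row of $z_i$ sums to $\zeta_i$. Then every row of $(Jz)_i$ sums to $(B(q)\zeta)_i$. For type Q this holds because $(Jz)_i=y_j^*z_k+z_jy_k^*$ has row sums $q_j\zeta_k+\zeta_jq_k$. For types L and T it is immediate.

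Apply this repeatedly, starting from the all-ones tuple, for which $\zeta=d\mathbf 1$. It follows that $v=\sum_{k\ge0}J^k\mathbf 1$ converges and that the rows of $v_i$ sum to $d\,((I-B(q))^{-1}\mathbf 1)_i$. Thus
$$\rho(J)<1,\qquad Jv\le v,\qquad v\ge\mathbf 1,\qquad\|v\|\le d\,\|(I-B(q))^{-1}\| .$$
Deleting the zero variables replaces $J$ by a principal submatrix, which can only decrease $v$. So these four properties hold in that case too.

Now let $0\le y\le y^*$, with $y^*-y\le tv$. Since $0\le J(y)\le J$, the inverse $(I-J(y))^{-1}$ exists and is non-negative. As $F$ is quadratic, $y^*-F(y)=\frac12(J+J(y))(y^*-y)$. Therefore
$$(I-J(y))\,(y^*-\mathcal N(y))=\tfrac12(J-J(y))(y^*-y).$$
The right side is non-negative and at most $\frac t2(J-J(y))v\le\frac t2(I-J(y))v$. Hence $0\le y^*-\mathcal N(y)\le\frac t2v$.

Rounding yields a vector between $0$ and $y^*$, and adds at most $2^{-h-2}\mathbf 1\le2^{-h-2}v$ to the error. Initially $y^*-y^{[0]}\le v$, so by induction
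$$0\le y^*-y^{[k]}\le(2^{-k}+2^{-h-1})\,v .$$
Take $k=h+1$. ∎

## B Proof of Theorem 2 (and of Proposition 1)

**Proof of Proposition 1.** Let $\rho=\rho(B(q)_S)$, and let $v$ be a right Perron vector of $B(q)_S$, extended by 0 outside $S$. For small $t>0$, the vector $x=q-tv$ is non-negative. Outside $S$, monotonicity gives $P(x)_i\le q_i=x_i$. On $S$, (1) gives
$$P(x)_i=q_i-t\rho v_i+t^2Q(v)_i .$$
If $S$ is not branching, then $Q(v)_S=0$. So if $\rho>1$, or if $\rho=1$ and $S$ is not branching, then $P(x)\le x$ for small $t$. This implies $q\le x$, a contradiction. ∎

We next record a simple inequality. Let $x\in[0,1]^n$ satisfy $x\le P(x)$, and put $z=\mathbf 1-x$. Then
$$z_i\ge\ell_i\ \text{ for all } i,\qquad z_i\ge z_j/m_i\ \text{ for every edge } i\to j \text{ with } i \text{ non-leaky}.\tag{3}$$
The first part follows from $x\le P(\mathbf 1)$. For the second, type Q gives $x_i\le x_j$, and type L gives $z_i\ge p_{ij}z_j$.

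**Lemma 1.** *Let $S$ be an SCC with no leaky member and with $q_{S^\downarrow}=\mathbf 1$. Put $\rho=\rho(B(\mathbf 1)_S)$. If $\rho\ge1$, then $S$ is branching.*

*Moreover, let $x\in[0,1]^n$, $z=\mathbf 1-x$ and $t=\|z_S\|$. Suppose $0\le P(x)-x\le\tau\mathbf 1$ and $z_{S^\downarrow}\le\tau\mathbf 1$.*

*(a) If $\rho<1$, then $t\le\kappa_S^2\,\tau$.*

*(b) If $\rho=1$, then $t\le\kappa_S^2\sqrt\tau$.*

*(c) If $\rho>1$ and $\tau=0$, then $t=0$ or $t\ge\kappa_S^{-2}$.*

*Proof.* Write $A=B(\mathbf 1)_S$, $k=|S|$ and $m=m_S$. If $S$ is not branching, then $B(\cdot)_S$ depends only on variables in $S^\downarrow$. In that case $A=B(q)_S$, and $\rho<1$ by Proposition 1.

We first show that
$$\rho\ne1\ \Longrightarrow\ |1-\rho|\ge\frac1{3^{k-1}m}.\tag{4}$$
The product of the non-zero eigenvalues of $I-A$ is, up to sign, a coefficient of its characteristic polynomial, and so is a sum of principal minors. Row $i$ of $I-A$ consists of integer multiples of $1/m_i$, so this product is a non-zero integer multiple of $1/m$. One of its factors is $1-\rho$, and the others have modulus at most $\|I-A\|\le3$. This proves (4).

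Next, applying (3) along simple paths in $S$ gives
$$t/m\le z_i\le t\qquad(i\in S).\tag{5}$$

Let $\bar z$ equal $z$ on $S$ and 0 elsewhere. Passing from $x$ to $\mathbf 1-\bar z$ leaves the variables in $S$ unchanged and raises those in $S^\downarrow$ by at most $\tau$. So it raises each coordinate of $P(\cdot)_S$ by at most $2\tau$. By (1), the vector
$$P(\mathbf 1-\bar z)_S-x_S=(I-A)z_S+Q(\bar z)_S$$
therefore lies between $0$ and $3\tau\mathbf 1$. Multiply it by the left Perron vector $w$ of $A$, normalized to have sum 1:
$$0\ \le\ (1-\rho)\,w^{T}z_S+w^{T}Q(\bar z)_S\ \le\ 3\tau .\tag{6}$$
All three cases follow from (6), since (5) gives $w^Tz_S\ge t/m$ and $0\le w^TQ(\bar z)_S\le t^2$.

(a) We have $(1-\rho)t/m\le3\tau$. By (4), $t\le3^km^2\tau\le\kappa_S^2\tau$.

(b) Since $w^TA=w^T$, each edge $i\to j$ in $S$ gives $w_j\ge w_i/m_i$. Following simple paths from a largest entry of $w$ shows that every entry is at least $1/(km)$. As $S$ is branching, (5) shows that some entry of $Q(\bar z)_S$ is at least $(t/m)^2$. Hence $t^2\le3km^3\tau\le\kappa_S^4\tau$.

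(c) We have $(\rho-1)t/m\le t^2$. If $t>0$, then (4) gives $t\ge1/(3^{k-1}m^2)\ge\kappa_S^{-2}$. ∎

**Proof of Theorem 2.** Let $u=\mathbf 1-q$. Split $V$ into $U=\{i:u_i=0\}$ and $M=\{i:u_i>0\}$. By (3) with $x=q$, no member of $U$ is leaky and no edge leaves $U$. In particular, each SCC lies inside $U$ or inside $M$. Let $x$ and $\eta$ be as in (i), and put $e=q-x$.

*Step 1: the error on $U$.* For an SCC $S$, let $c(S)$ be the largest number of critical SCCs on a path starting in $S$. We show by bottom-up induction that every SCC $S\subseteq U$ satisfies
$$\|e_S\|\le\kappa_{S\cup S^\downarrow}^2\,\eta^{1/2^{c(S)}} .$$
Let $c'$ be the largest value of $c(\cdot)$ on the SCCs in $S^\downarrow$, or 0 if there are none. On $U$ we have $e=\mathbf 1-x$, so by induction Lemma 1 applies with $\tau=\kappa_{S^\downarrow}^2\eta^{1/2^{c'}}$. Here $B(\mathbf 1)_S=B(q)_S$. If $S$ is non-critical, case (a) applies and $c(S)=c'$. If $S$ is critical, case (b) applies and $c(S)=c'+1$. Either way the claim follows, and so
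$$\|e_U\|\le K^2\eta^{1/2^c}.\tag{7}$$

*Step 2: $u$ is not too small on $M$.* Every $i\in M$ can reach an SCC $S\subseteq M$ with $S^\downarrow\subseteq U$. Suppose that such an $S$ has no leaky member. Apply Lemma 1 with $q$ in place of $x$ and $\tau=0$. Since $u_S\ne0$, cases (a) and (b) are impossible. Thus
$$\rho(B(\mathbf 1)_S)>1,\qquad S\text{ is branching},\qquad\|u_S\|\ge K^{-2}.\tag{8}$$

A leaky $j$ has $u_j\ge\theta/K$. So in either case $i$ can reach some $j$ with $u_j\ge\theta K^{-2}$. A shortest path to such a $j$ meets no leaky nonterminal before its end. Applying (3) along it gives
$$u_i\ge\mu:=\theta K^{-3}\qquad(i\in M).$$

*Step 3: the condition number on $M$.* Put $W=B(q)_M$ and $g=(\ell+Q(u))_M\ge0$. Expanding $P(q+u)$ by (1) gives $u_M=Wu_M+g$. Iterating this equation,
$$\sum_{a\ge0}W^ag\le u_M\le\mathbf 1 .$$

Call $j\in M$ *lossy* if it is leaky, or of type Q with both children in $M$. Then $g_j\ge\mu^2$. By (8), every member of $M$ can reach a lossy nonterminal, and a shortest such path stays in $M$. Each edge $i\to j$ of this path has $W_{ij}\ge1/m_i$: either $i$ is non-leaky of type L, or it is of type Q with its other child in $U$, in which case $W_{ij}=1$. Hence
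$$\sum_{b<n}W^bg\ge\frac{\mu^2}{m_V}\mathbf 1 .$$
Multiplying by $W^a$ and summing over $a$, we obtain
$$\sum_{a\ge0}W^a\mathbf 1\le\frac{n\,m_V}{\mu^2}\mathbf 1\le K^7\theta^{-2}\,\mathbf 1 .\tag{9}$$
In particular $\rho(W)<1$, so every critical SCC lies in $U$. This proves (iii).

*Step 4: conclusion.* By (1),
$$P(x)-x=(I-B(q))\,e+Q(e).\tag{10}$$
Since $Q(e)\ge0$, this gives $(I-W)e_M\le(\eta+2\|e_U\|)\mathbf 1$. By (7) and (9),
$$\|e_M\|\le K^7\theta^{-2}\cdot3K^2\eta^{1/2^c}=C\eta^{1/2^c}.$$
Together with (7), this proves (i).

For (ii), let $v=(I-B(q))^{-1}\mathbf 1$, so that $v\ge0$ and $\|v\|=\|(I-B(q))^{-1}\|$. For small $t>0$, take $x=q-tv\ge0$. By (10), $P(x)-x=t\mathbf 1+t^2Q(v)$. Part (i) with $c=0$ gives $t\|v\|\le C(t+t^2\|v\|^2)$. Divide by $t$ and let $t\to0$. ∎

## C Proofs for Section 4

Throughout, $K=2^{|G|}$, so $G$ is $(K,1)$-bounded.

**Proof of Theorem 3.** By Theorems 1 and 2(ii), the error is at most $2^{-h}d\cdot3K^9\le\epsilon$. ∎

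**Proof of Theorem 4.** A suitable set of rules exists. Every member of a critical SCC $S$ has an edge into $S$. If all of them were of type Q, no derivation from $S$ could terminate. So $S$ contains both sides of some type L rule.

Use primes for objects belonging to $G'$. The two grammars have the same dependency graph, and $0<q'\le q$. A nonterminal with an altered rule is leaky in $G'$, with $\ell'_i\ge\delta/K$. All other nonterminals are unchanged. Hence $G'$ is $(K,\delta)$-bounded.

*$G'$ is non-critical.* Suppose $S$ is critical in $G'$. By Theorem 2(iii), no member of $S\cup S^\downarrow$ is leaky in $G'$, so none has an altered rule. Then $S$ is also critical in $G$. So $S\cup S^\downarrow$ contains a bottom-critical SCC of $G$, and with it an altered rule. This is a contradiction.

*The error.* The residual $P(q')-q'=P(q')-P'(q')$ lies between $0$ and $\delta\mathbf 1$. By (2), each matrix $y_i^*-y_i'^*$ is non-negative with row sums $q_i-q_i'$. Theorem 2(i), applied to $G$, therefore gives
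$$\|y^*-y'^*\|\le\|q-q'\|\le3K^9\delta^{1/2^c}=3K^92^{-\Lambda}\le\epsilon/2 .$$
Theorems 1 and 2(ii), applied to $G'$, give
$$\|y'^*-y^{[h+1]}\|\le2^{-h}d\cdot3K^9\delta^{-2}\le3K^92^{-\Lambda}\le\epsilon/2 .$$
Adding the two bounds proves the error estimate.

*The running time.* We find the critical SCCs bottom-up, as in [3, 7, 8]. By Proposition 1 and (8), an SCC $S$ lies in $U$ if and only if $S^\downarrow\subseteq U$, no member of $S$ is leaky, and $A=B(\mathbf 1)_S$ has $\rho(A)\le1$. The last condition says that the linear program $Av\le v$, $v\ge\mathbf 1$ is feasible. By Theorem 2(iii), $S$ is critical if and only if $S\subseteq U$ and $I-A$ is singular. So $c$ and the bottom-critical SCCs are computable in polynomial time.

Now use precision $\epsilon/d$, and take the least admissible integers $\Lambda$ and $h$. Then $h=O(2^c(|G|+\log(d/\epsilon)))$. Each of the $h+1$ iterations solves a linear system in at most $d^2n$ unknowns, whose coefficients have bit length polynomial in $|G|$ and $h$. The required probability is a sum of at most $d$ coordinates of $y^*$, so the corresponding sum for $y^{[h+1]}$ is within $\epsilon$ of it. ∎

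## References

1. J. J. Almeida, E. Grande, G. Smirnov. On the comparison of context-free grammars. arXiv:1702.05945, 2017.
2. T. Brázdil, S. Kiefer, A. Kučera, I. Hutařová Vařeková. Runtime analysis of probabilistic programs with unbounded recursion. ICALP 2011. arXiv:1007.1710.
3. J. Esparza, A. Gaiser, S. Kiefer. Computing least fixed points of probabilistic systems of polynomials. STACS 2010. arXiv:0912.4226.
4. J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.* 39(6), 2010.
5. K. Etessami, A. Stewart, M. Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. STOC 2012. arXiv:1201.2374.
6. K. Etessami, A. Stewart, M. Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. ICALP 2012. arXiv:1202.4798.
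7. K. Etessami, A. Stewart, M. Yannakakis. Stochastic context-free grammars, regular languages, and Newton's method. ICALP 2013. arXiv:1302.6411.
8. K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56(1), 2009.
9. T. E. Harris. *The Theory of Branching Processes*. Springer, 1963.
10. R. A. Horn, C. R. Johnson. *Matrix Analysis*. Cambridge University Press, 1985.
11. M.-J. Nederhof, G. Satta. Computing partition functions of PCFGs. *Research on Language and Computation* 6(2), 2008.
12. A. Stewart, K. Etessami, M. Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. *J. ACM* 62(4), 2015. arXiv:1302.3741.
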